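\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{fact}{Fact}
\newenvironment{remark}{\medskip\noindent\textsc{Remark.}}{\medskip}

\renewcommand{\phi}{\varphi}
\newcommand{\tuple}[1]{\langle #1\rangle}
\newcommand{\card}[1]{\mathit{Card}(#1)}
\newcommand{\eqv}{\leftrightarrow}
\newcommand{\imp}{\rightarrow}
\newcommand{\cstit}[1]{[{#1}]}
\newcommand{\pos}[1]{\langle{#1}\rangle}
\newcommand{\dstit}[2]{[{#1}\ \mathit{dstit}\!:{#2}]}
\newcommand{\AGT}{\mathit{AGT}}
\newcommand{\STIT}{\textsf{STIT}}
\newcommand{\LC}{\mathcal{L}_{\mathsf{CSTIT}}}
\newcommand{\LD}{\mathcal{L}_{\mathsf{DSTIT}}}
\newcommand{\East}{\mathit{East}}
\newcommand{\North}{\mathit{North}}
\newcommand{\Fit}{\mathit{Fit}}
\newcommand{\Hor}{\mathit{Hor}}
\newcommand{\Ver}{\mathit{Ver}}

\title{A direct proof of the complexity of\\ deliberative \STIT\ theories}
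\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Balbiani, Herzig and Troquard that
satisfiability in the atemporal Chellas and deliberative \STIT\ logics is
NP-complete with one agent and NEXPTIME-complete with more.
For the upper bounds we select histories through a single moment.
For the lower bound we express a tiling problem by one formula with four
conjuncts. Neither argument uses an axiom system or a result on product logics.
The selection lemma also yields the completeness of the two axiomatizations
proposed by these authors.
\end{abstract}

\tableofcontents

\section{Introduction}

In \STIT\ theory an agent acts by narrowing down the histories that are open at
a moment, and sees to it that $\phi$ when $\phi$ holds on all those that remain.
Agents are independent: any choices they make separately can be made together.
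Independence is what makes reasoning about several agents harder than reasoning
about one. The exact cost is known, but its proof passes through a good deal of
modal logic. The relevant work is the following.

\begin{itemize}
\item Xu axiomatizes the logic without temporal operators and shows it decidable
by filtrating a canonical model \cite[Chap.~17]{BPX}.

\item Balbiani, Herzig and Troquard determine its complexity \cite{BHT}.
For the NEXPTIME upper bound they start from Xu's completeness theorem, change
the axioms twice, obtain Kripke models from Sahlqvist's theorem, and filtrate
these. For the lower bound they identify the two-agent logic with the product
S5$\otimes$S5, invoke Marx's hardness theorem for products \cite{Marx}, and show
that adding agents is conservative. Two translations with fresh atoms then deal
with the deliberative operator.

\item Herzig and Schwarzentruber work with Kripke models in which independence is
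imposed directly \cite{HS}, and Schwarzentruber extends the complexity results to
certain families of coalitions \cite{Sch}. Lyon and van Berkel obtain
decidability by proof search \cite{LvB}.
\end{itemize}

In this note both bounds are derived from the definition of independence.
After fixing notation (Section~\ref{sec:theories}) we restrict models to one
moment and make them small (Section~\ref{sec:moment}). We then let each of two
agents choose a square of a torus together with a tile. By independence every
choice of the first meets every choice of the second, so one boolean condition
under historic necessity checks a whole tiling (Section~\ref{sec:complexity}).
The only results taken for granted are the hardness of propositional
satisfiability and that of the standard exponential tiling problem.
The axiomatizations of \cite{BHT} are no longer needed, and come out as a
by-product (Section~\ref{sec:axioms}).

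The theorems are those of \cite{BHT}, and several ingredients are borrowed.
One-moment models are the generated Kripke models of \cite{HS} for individual
agents. The relations $S_a$ of Lemma~\ref{lem:small} are the usual S5 filtration
relations, also used in \cite{BHT}, where the quadratic bound for one agent is
stated as well. Selecting witnesses is Ladner's method for S5 \cite{Ladner}.
Generating binary addresses by a successor condition and then testing all pairs
is the pattern of the first-order lower bounds of Lewis and F\"urer
\cite{Lewis,Furer}. Marx's theorem also rests on tiling. Two copies of a tiling
are compared in other modal reductions, such as \cite{CGGS}, and choices are coded
by bit strings in \cite{GLS}. What we add is the direct route, and in particular
formula~(\ref{eq:Phi}), which replaces the whole passage through product logics.

\section{The deliberative \STIT\ theories}\label{sec:theories}

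\subsection{Language}

The set of agents $\AGT$ is a nonempty initial segment of $\mathbb{N}$, finite or
not. Formulas are built from countably many atoms with $\lnot$, $\land$, historic
necessity $\Box$, and one agency operator for each $i\in\AGT$. That operator is
$\cstit{i}\phi$ in the language $\LC$ of Chellas' \STIT, and $\dstit{i}{\phi}$ in
the language $\LD$ of the deliberative \STIT. The other boolean connectives are
abbreviations, as are $\Diamond=\lnot\Box\lnot$ and $\pos{i}=\lnot\cstit{i}\lnot$.

\subsection{Semantics}

A \emph{BT+AC model} is based on a nonempty, strictly partially ordered set of
moments in which the predecessors of any moment form a chain. Its maximal chains
are the \emph{histories}, and $H_w$ is the set of those containing the moment $w$.
For every $w$ and $i$ the model gives a partition $\mathit{Choice}^w_i$ of $H_w$
into nonempty cells. Whenever one cell of $\mathit{Choice}^w_i$ is picked for each
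agent $i$, the cells picked must have a common member. Finally, a valuation
says which atoms hold at each \emph{index} $w/h$, where $h\in H_w$.
Boolean connectives are read as usual, and at $w/h$:
\begin{itemize}
\item $\Box\phi$ holds iff $\phi$ holds at $w/g$ for all $g\in H_w$;
\item $\cstit{i}\phi$ holds iff $\phi$ holds at $w/g$ for all $g$ in the cell of
$\mathit{Choice}^w_i$ containing~$h$;
\item $\dstit{i}{\phi}$ holds iff $\cstit{i}\phi\land\lnot\Box\phi$ holds.
\end{itemize}
It follows that $\cstit{i}\phi$ is equivalent to $\dstit{i}{\phi}\lor\Box\phi$.
A formula is \emph{satisfiable} if it holds at some index of some BT+AC model, and
\emph{valid} if its negation is not satisfiable. Here is the result to be proved.

\begin{theorem}[\cite{BHT}]\label{thm:main}
For each of $\LC$ and $\LD$, satisfiability is NP-complete when $\card{\AGT}=1$
and NEXPTIME-complete when $\card{\AGT}\geq 2$.
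\end{theorem}

\section{A one-moment semantics}\label{sec:moment}

No truth condition leaves the current moment, so we may forget the others.

\begin{definition}
A \emph{model} is a triple $M=\tuple{H,R,V}$, where $H$ is a nonempty set of
points, $R$ gives an equivalence relation $R_i$ on $H$ for each agent $i$, and $V$
gives a subset of $H$ for each atom. A set $J$ of agents is \emph{independent in
$M$} if for every family $(h_i)_{i\in J}$ of points there is a point $h$ with
$h\,R_i\,h_i$ for all $i\in J$. We call $M$ \emph{independent} if $\AGT$ is
independent in $M$.
\end{definition}

In a model, $\cstit{i}$ is the box of $R_i$, $\Box$ quantifies over all points,
and $\dstit{i}{\phi}$ is read as above. Subsets of an independent set of agents
are independent, and so is any single agent.

\begin{lemma}\label{lem:moment}
A formula is satisfiable iff it holds at a point of an independent model.
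\end{lemma}

\begin{proof}
A moment $w$ of a BT+AC model gives an independent model on $H_w$: the
$R_i$-classes are the cells of $\mathit{Choice}^w_i$, and $h$ has the atoms of
$w/h$. The truth conditions at $h$ and at $w/h$ coincide.
Every independent model $\tuple{H,R,V}$ arises in this way, up to isomorphism.
Take a root $w$ and put the members of $H$ above it as leaves, so that histories
correspond to points. Copy the partitions and the valuation to $w$. Each leaf lies
on just one history, and gets the trivial partitions and any valuation.
\end{proof}

\begin{lemma}[selection]\label{lem:small}
Let $\phi\in\LC$ have $s$ distinct subformulas. Suppose that $\phi$ holds at a
point $u$ of a model $M$ in which the set of agents occurring in $\phi$ is
independent. Then $\phi$ holds at a point of an independent model with at most
$2^s$ points. If $\card{\AGT}=1$, then $(s+1)^2$ points suffice.
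\end{lemma}

\begin{proof}
Let $M=\tuple{H,R,V}$. Write $\cstit{*}$ for $\Box$, put $R_*=H\times H$, and let
$a$ range over $\AGT\cup\{*\}$. Let $h\,S_a\,g$ mean that $h$ and $g$ satisfy the
same subformulas of $\phi$ of the form $\cstit{a}\psi$. This is an equivalence
relation containing $R_a$. It is total if $a=*$ or if $a$ does not occur in $\phi$.

Suppose that $u\in K\subseteq H$ and that, with truth taken in $M$,
\begin{itemize}
\item[(W)] whenever a subformula $\cstit{a}\psi$ fails at $h\in K$, the formula
$\psi$ fails at some $g\in K$ with $h\,S_a\,g$.
\end{itemize}
Let $M_K$ be the restriction of $\tuple{H,S,V}$ to $K$. By induction, each
subformula has the same truth value in $M$ and in $M_K$ at every $h\in K$.
Indeed, if $\cstit{a}\psi$ holds at $h$ in $M$, then it holds at every $g$ with
$h\,S_a\,g$, and so does $\psi$, because $R_a$ is reflexive. If it fails, (W)
applies. So we only need a small $K$ satisfying (W) for which $M_K$ is independent.

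\emph{Any number of agents.} Group the points according to the subformulas they
satisfy, and let $K$ consist of one representative of each group, $u$ being one of
them. Then $\card{K}\leq 2^s$. The representative $\hat h$ of $h$ satisfies
$\hat h\,S_a\,h$ for all $a$. To get (W), take a witness in $M$ and pass to its
representative. To get independence, let $(h_i)_{i\in\AGT}$ be points of $K$, and
take $h\in H$ with $h\,R_i\,h_i$ for all $i$ occurring in $\phi$. Then
$\hat h\,S_i\,h_i$ for all $i\in\AGT$.

\emph{One agent.} Let $K_0$ consist of $u$ and, for each false subformula
$\Box\psi$, one point where $\psi$ fails. Obtain $K$ by adding, for each $h\in K_0$
and each subformula $\cstit{0}\psi$ failing at $h$, one point $R_0$-related to $h$
where $\psi$ fails. Then $\card{K}\leq(s+1)^2$. Every point of $K$ is
$R_0$-related to a point of $K_0$ and can use its witnesses, so (W) holds.
Independence is automatic.
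\end{proof}

\section{Complexity}\label{sec:complexity}

By Lemma~\ref{lem:moment} we may work with independent models throughout.
We begin with $\LC$, and then check that the same algorithm and the same reduction
serve for $\LD$.

\subsection{Complexity of Chellas' \STIT}

\begin{lemma}\label{lem:upper}
Satisfiability for $\LC$ is in NEXPTIME, and in NP if $\card{\AGT}=1$.
\end{lemma}

\begin{proof}
A formula $\phi$ of length $n$ has at most $n$ subformulas and $n$ agents.
Let $N=2^n$, or $N=(n+1)^2$ if there is one agent. Guess a model with at most $N$
points, listing only the atoms and agents of $\phi$. (The other agents get the
total relation.) If $\card{\AGT}\geq 2$, check independence by going through the at
most $N^n$ families of points indexed by the agents of $\phi$. Evaluate the
subformulas of $\phi$ from the inside out, and accept if $\phi$ holds somewhere.
This is correct by Lemma~\ref{lem:small}. It takes time $2^{O(n^2)}$, and
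polynomial time for one agent.
\end{proof}

For the lower bound we use the following form of the tiling problem.

\begin{fact}[{\cite[Theorem~6.1.2]{BGG}, as stated in \cite[Corollary~3.3]{Tobies}}]
There are a finite set $D$ and relations $\Hor,\Ver\subseteq D\times D$ for which
the following problem is NEXPTIME-hard. Given a word $d_0\ldots d_{n-1}$ over $D$,
and writing $Z$ for the integers modulo $2^{n+1}$, decide whether there is a
\emph{tiling}: a map $\tau:Z^2\to D$ such that for all $x,y\in Z$ and $j<n$,
\[
\bigl(\tau(x,y),\tau(x+1,y)\bigr)\in\Hor,\quad
\bigl(\tau(x,y),\tau(x,y+1)\bigr)\in\Ver,\quad
\tau(j,0)=d_j .
\]
\end{fact}

\begin{lemma}\label{lem:lower}
Satisfiability for $\LC$ is NEXPTIME-hard if $\card{\AGT}\geq 2$.
\end{lemma}

\begin{proof}
We may assume $D\subseteq\{0,1\}^c$ for a constant $c$. Given $d_0\ldots d_{n-1}$,
a \emph{card} is a triple $(x,y,t)\in Z\times Z\times\{0,1\}^c$, to be read as
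`square $(x,y)$ carries tile $t$'. We write it as a string of $m=2(n+1)+c$ bits.
For cards $r=(x,y,t)$ and $r'=(x',y',t')$ put
\begin{align*}
\East(r,r')  &:= (x'=x+1)\land(y'=y),\\
\North(r,r') &:= (x'=x)\land(y'=y+1),\\
\Fit(r,r')   &:= \bigl(\East(r,r')\imp(t,t')\in\Hor\bigr)\land
                 \bigl(\North(r,r')\imp(t,t')\in\Ver\bigr)\\
             &\qquad\land\ \textstyle\bigwedge_{j<n}
                 \bigl((x,y)=(j,0)\imp t=d_j\bigr).
\end{align*}
These conditions and $r=r'$ can be written in polynomial time as boolean formulas
in the bits of $r$ and $r'$. In particular, with the least significant bit first,
$x'=x+1$ is
$\bigwedge_{k\leq n}\bigl(x'_k\eqv(x_k\eqv\lnot\bigwedge_{l<k}x_l)\bigr)$.

Take distinct atoms $p_1,\ldots,p_m,q_1,\ldots,q_m$ and consider the tuples
\[
P=(\cstit{0}p_1,\ldots,\cstit{0}p_m),\qquad
Q=(\cstit{1}q_1,\ldots,\cstit{1}q_m).
\]
At each point of a model the truth values of $P$ spell a card, and so do those of
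$Q$. The first card is constant on $R_0$-classes and the second on $R_1$-classes.
Substituting $P$ and $Q$ for the bits of $r$ and $r'$, let
\begin{equation}\label{eq:Phi}
\Phi=\Box\bigl(\Fit(P,Q)\land\pos{0}\East(P,Q)\land\pos{0}\North(P,Q)
               \land\pos{1}(P=Q)\bigr).
\end{equation}
We show that $\Phi$ is satisfiable iff there is a tiling.

Let $\tau$ be a tiling and $C$ the set of cards $(x,y,\tau(x,y))$. Take $C\times C$
as the set of points. Let $R_0$ relate pairs with the same first card, let $R_1$
relate pairs with the same second card, and let any other $R_i$ be total.
Let the $p_k$ spell $r$ and the $q_k$ spell $r'$ at $(r,r')$. This model is
independent, and $P$ and $Q$ also spell $r$ and $r'$ at $(r,r')$. There
$\Fit(P,Q)$ holds because $\tau$ is a tiling. The three diamonds are witnessed by
$(r,r_E)$, $(r,r_N)$ and $(r',r')$, where $r_E$ and $r_N$ are the cards of $C$ to
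the east and to the north of $r$.

Conversely, let $\Phi$ hold in an independent model. Let $A$ be the set of cards
spelled by $P$ at some point, and $B$ the same set for $Q$.
\begin{itemize}
\item By independence, each pair in $A\times B$ is spelled by $(P,Q)$ at a single
point. So $\Fit$ holds on $A\times B$, by the first conjunct.
\item By the second and third conjuncts, each card of $A$ has an eastern and a
northern neighbour in $B$.
\item By the fourth conjunct, $B\subseteq A$.
\end{itemize}
Starting from any card of $B$ we can therefore move east and north within $B$, and
so reach every square of $Z^2$. For each square $(x,y)$ choose any card
$(x,y,\tau(x,y))\in B$. Since $\Fit$ holds on $B\times B$, the map $\tau$ meets the
three tiling conditions. The first of them also puts its values in $D$.
\end{proof}

\begin{remark}
The set $B$ may contain several cards for one square. This does no harm: all pairs
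of cards are tested, so every way of choosing among them gives a tiling. That is
why $\Phi$ need not say that tiles are unique, or that the model is a grid.
\end{remark}

\subsection{Complexity of the deliberative \STIT}

Eliminating either agency operator in favour of the other duplicates its argument,
and can make a formula exponentially longer. This affects neither of our proofs.

\begin{lemma}\label{lem:dstit}
Lemmas~\ref{lem:upper} and~\ref{lem:lower} also hold for $\LD$.
\end{lemma}

\begin{proof}
Let $\phi\in\LD$ have length $n$. Replacing every $\dstit{i}{\psi}$ by
$\cstit{i}\psi\land\lnot\Box\psi$ gives an equivalent formula of $\LC$ with at most
$4n$ \emph{distinct} subformulas. By Lemma~\ref{lem:small}, the algorithm of
Lemma~\ref{lem:upper} is therefore correct when run on $\phi$ itself with
$N=2^{4n}$, or with $N=(4n+1)^2$ for one agent.

For the lower bound, replace every $\cstit{i}\psi$ in $\Phi$ by
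$\dstit{i}{\psi}\lor\Box\psi$. Agency operators are nested only two deep in $\Phi$,
so its length grows by a constant factor.
\end{proof}

Both languages contain propositional logic, so both satisfiability problems are
NP-hard. With Lemmas~\ref{lem:upper}, \ref{lem:lower} and~\ref{lem:dstit}, this
proves Theorem~\ref{thm:main}.

\section{The alternative axiomatics}\label{sec:axioms}

Lemma~\ref{lem:small} also gives the two completeness theorems on which the
original proof was built, without appeal to the theorems of Xu or Sahlqvist.
The schemas are as follows, with all indices ranging over $\AGT$.
\begin{center}
\begin{tabular}{ll}
$(\Box\imp i)$ & $\Box\phi\imp\cstit{i}\phi$\\[2pt]
(AAIA$_k$) & $\Diamond\phi\imp\pos{k}\bigwedge_{i<k}\pos{i}\phi$,
             \quad for $k\geq1$\\[2pt]
Def$(\Box)$ & $\Box\phi\eqv\cstit{1}\cstit{0}\phi$\\[2pt]
(GPerm$_k$) & $\pos{l}\pos{m}\phi\imp
              \pos{n}\bigwedge_{i\leq k,\,i\neq n}\pos{i}\phi$
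\end{tabular}
\end{center}

\begin{theorem}[\cite{BHT}]\label{thm:axioms}
Start from the propositional tautologies, modus ponens and the S5 schemas for
every $\cstit{i}$. Each of the following additions yields exactly the valid
formulas of $\LC$:
\begin{enumerate}
\item the S5 schemas for $\Box$, $(\Box\imp i)$, \textup{(AAIA$_k$)} and
$\Box$-necessitation;
\item when $\card{\AGT}\geq2$: \textup{Def$(\Box)$}, \textup{(GPerm$_k$)} and
$\cstit{i}$-necessitation.
\end{enumerate}
\end{theorem}

The proof is in the Annex.

\section{Conclusion}

We have obtained the complexity of both deliberative \STIT\ theories, for any
finite or countably infinite set of agents, from two properties of independence.
It is preserved when histories are replaced by representatives, which bounds the
size of models. It also brings every choice of one agent together with every
choice of another, which lets a short formula check an exponentially large tiling.

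The reduction shows in addition how little of Chellas' \STIT\ is needed for
hardness: two agents, one initial $\Box$, and agency operators nested two deep.

\section*{Annex: Proof of Theorem~\ref{thm:axioms}}
\addcontentsline{toc}{section}{Annex: Proof of Theorem~\ref{thm:axioms}}

\subsection*{A.1: Soundness}

Given points $h,g$ of an independent model and an agent $n$, some point is
$R_n$-related to $h$ and $R_i$-related to $g$ for all $i\neq n$. Hence
$\Diamond\phi\imp\pos{n}\bigwedge_{i\in J}\pos{i}\phi$ is valid for every finite
$J\subseteq\AGT\setminus\{n\}$. Together with the evident validity of
$\pos{l}\pos{m}\phi\imp\Diamond\phi$, this gives (AAIA$_k$), (GPerm$_k$) and
Def$(\Box)$. The remaining schemas and the rules are sound in every model.

\subsection*{A.2: Completeness of the first system}

Necessitation for $\cstit{i}$ follows from $(\Box\imp i)$, so the system is a
normal modal logic and has a canonical model \cite[Chap.~4]{BRV}. By the S5 schemas
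its relations are equivalence relations, and by $(\Box\imp i)$ that of $\Box$
contains every $R_i$. Let $\phi$ be consistent, and let $H$ be the $\Box$-class of
a maximal consistent set containing $\phi$. Restricting to $H$ gives a model in our
sense, in which truth is membership. By Lemmas~\ref{lem:moment}
and~\ref{lem:small}, it suffices to show that $\{0,\ldots,k\}$ is independent in
this model for every $k\in\AGT$.

The case $k=0$ is trivial. Let $k\geq1$ and $h_0,\ldots,h_k\in H$. By induction
there is $g\in H$ with $g\,R_i\,h_i$ for all $i<k$. Put
\[
\Gamma=\{\alpha:\cstit{k}\alpha\in h_k\}\cup\{\pos{i}\beta:\beta\in g,\ i<k\}.
\]
Given a finite part of $\Gamma$, let $\gamma\in g$ be the conjunction of the
formulas $\beta$ it involves. Then $\Diamond\gamma\in h_k$, so by (AAIA$_k$) some
$R_k$-successor of $h_k$ satisfies $\bigwedge_{i<k}\pos{i}\gamma$. That successor
satisfies the given finite part. Hence $\Gamma$ extends to a maximal consistent set
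$h$. We have $h_k\,R_k\,h$, so $h\in H$, and $h\,R_i\,g\,R_i\,h_i$ for all $i<k$,
as required.

\subsection*{A.3: Completeness of the second system}

We derive the first system in the second. By Def$(\Box)$, the operator $\Box$
inherits K, T and necessitation from $\cstit{1}$ and $\cstit{0}$, and
$\Diamond\phi$ is equivalent to $\pos{1}\pos{0}\phi$. Thus (AAIA$_k$) is
(GPerm$_k$) with $l=1$, $m=0$ and $n=k$. Next, (GPerm$_1$) with $n=1$ reads
$\pos{l}\pos{m}\phi\imp\pos{1}\pos{0}\phi$. Using this and the S5 schemas for the
agents, each formula in the following chains provably implies the next:
\begin{gather*}
\pos{i}\phi,\qquad \pos{i}\pos{i}\phi,\qquad \Diamond\phi;\\
\Diamond\Diamond\phi,\qquad \pos{1}\pos{0}\pos{1}\pos{0}\phi,\qquad
\pos{1}\pos{1}\pos{0}\pos{0}\phi,\qquad \Diamond\phi;\\
\phi,\qquad \cstit{1}\pos{1}\phi,\qquad
\cstit{1}\cstit{0}\pos{0}\pos{1}\phi,\qquad \Box\Diamond\phi.
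\end{gather*}
The first chain gives $(\Box\imp i)$. The other two give the schemas 4 and B for
$\Box$, which with K and T yield S5. \qed

\end{document}
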